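\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SERVE}{\mathit{SERVE}}

\title{The Threshold Bias of the Directed Hamiltonicity Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maker and Breaker take turns claiming arcs of the complete digraph on $n$ vertices, Maker one at a time and Breaker $b$ at a time. Maker wins if she claims a directed Hamilton cycle. The largest bias $b$ that she can overcome was known up to a constant factor. We show that it is $(1+o(1))n/\log n$, and more precisely $n/(\log n+O(\sqrt{\log\log n}))$. The same formula holds for the \emph{undirected} connectivity, perfect matching and Hamiltonicity games, where it improves both the earlier lower bounds and the earlier upper bound.
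\end{abstract}

\section{Introduction}

Let $\vec K_n$ be the digraph on an $n$-set $V$ containing all $n(n-1)$ possible arcs. In a $(1:b)$ \emph{Maker--Breaker game} on $\vec K_n$, two players alternately claim free arcs until none is left. Maker claims one arc per move and Breaker claims $b$. In the \emph{Hamiltonicity game}, Maker wins if her arcs contain a directed cycle through all $n$ vertices, and otherwise Breaker wins. Extra arcs never harm a player, so there is a \emph{threshold bias}, the least $b$ for which Breaker has a winning strategy. Games on the edges of $K_n$ are defined in the same way.

Biased games on $K_n$ were introduced by Chv\'atal and Erd\H{o}s \cite{CE}. They showed that Breaker can isolate a vertex when $b\ge(1+\varepsilon)n/\log n$, and so wins the connectivity, perfect matching and Hamiltonicity games. Read quantitatively, their argument needs $b\ge n/(\log n-\log\log n-O(1))$. Beck \cite{Beck} proved that $n/\log n$ is the correct order for Hamiltonicity. Thirty years after \cite{CE}, Gebauer and Szab\'o \cite{GS} found the correct constant for connectivity: Maker wins for $b\le n/(\log n+\log\log n+O(1))$. Krivelevich \cite{K} then added randomness to their strategy and showed that Maker builds a Hamilton cycle for $b\le(1-30\log^{-1/4}n)\,n/\log n$. Br\"ustle, Clusiau, Narayan, Ndiaye, Reed and Seamone \cite{B+} reduced the relative error to $O(\log^{-1/2}n)$.

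Krivelevich's proof rests on P\'osa rotations, which reverse part of a path and so are unavailable in a digraph. Frieze and Pegden \cite{FP} studied the games on $\vec K_n$. They showed that the threshold bias for strong connectivity is $(1+o(1))n/\log n$. For Hamiltonicity they determined it only up to a constant factor, and to our knowledge the constant has remained open. We prove the following.

\begin{thm}\label{main}
There is a constant $C$ such that, for large $n$ and whoever moves first, the $(1:b)$ Hamiltonicity game on $\vec K_n$ is won
\[
\text{by Maker if }\ b\le\frac{n}{\log n+C\sqrt{\log\log n}},\qquad
\text{and by Breaker if }\ b\ge\frac{n}{\log n}+1 .
\]
\end{thm}

Our plan comes from the work of Anastos and Briggs \cite{AB} on coloring the random digraph process online. They give priority to the vertices in danger of missing an arc, hide the damaged vertices inside paths that are then contracted, and find the Hamilton cycle among the remaining random arcs. We turn this plan into a strategy for Maker, called $\SERVE$. The proof then has two parts. First we show that $\SERVE$ gives every vertex many in-arcs and out-arcs. Then we hide the vertices that Breaker has damaged, and apply a theorem of Montgomery \cite{M} to the contracted digraph.

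In \cite{AB} the damaged vertices are few and far apart. Here an opponent chooses them, there may be linearly many, and all of Maker's arcs at one of them may lead to others. We therefore replace the greedy hiding step of \cite{AB} by Hall's theorem and the following lemma.

\begin{lem}\label{hide}
Let $X$ be a set of vertices of a digraph. Suppose that each $x\in X$ is assigned two of its out-neighbors and two of its in-neighbors, and that the $4|X|$ assigned vertices are distinct. Let $Y$ be the set of assigned vertices, which may meet $X$. Then $X$ can be covered by vertex-disjoint directed paths that lie in $X\cup Y$ and have both ends outside $X$.
\end{lem}

The first part of the proof refines the averaging argument of Gebauer and Szab\'o. An edge of Breaker can hurt two endangered vertices at once, which is the source of their $\log\log n$ term. In $\SERVE$, an edge of Maker helps two such vertices at once. Breaker can also make better use of both ends of his edges than he does in \cite{CE}. Together these observations remove the $\log\log n$ term from both sides in the undirected games.

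\begin{thm}\label{second}
There is a constant $C$ such that, for large $n$ and whoever moves first, the $(1:b)$ connectivity, perfect matching ($n$ even) and Hamiltonicity games on $K_n$ are won
\[
\text{by Maker if }\ b\le\frac{n}{\log n+C\sqrt{\log\log n}},\qquad
\text{and by Breaker if }\ b\ge\frac{n}{\log n-\log\log\log n-5}.
\]
\end{thm}

The main argument treats $K_n$ and $\vec K_n$ together for as long as possible, and the appendix completes the proof of Theorem \ref{second}. We do not determine the true order of the remaining error term.

Theorem \ref{second} has a consequence for the heuristic that perfect players and random players have the same threshold. If both players move at random on $K_n$, then by the theorem of Koml\'os and Szemer\'edi \cite{KS} the critical bias for Hamiltonicity is $n/(\log n+\log\log n+O(1))$. So the heuristic fails in the second-order term. At $b=\lfloor n/(\log n+\frac12\log\log n)\rfloor$, Maker wins the perfectly played game, but loses the random game with probability tending to $1$.

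Throughout, logarithms are natural, $\log^{[i]}$ is the $i$-fold iterated logarithm, and $n$ is large. An event holds ``w.h.p.'' if its probability tends to $1$ as $n\to\infty$.

\section{The Strategy $\SERVE$}

The strategy is randomized. We fix an arbitrary deterministic strategy for Breaker and show that Maker beats it with positive probability. Then Breaker has no winning strategy. As the game is finite and has perfect information, Maker has one.

\subsection{Some notation}

Until Section \ref{breaker} we put
\[
\ell=\sqrt{\log\log n},\qquad K=\lceil500\ell\rceil,\qquad \omega=\lceil e^{\ell}\rceil,\qquad
b=\Big\lfloor\frac{n}{\log n+2100\ell}\Big\rfloor,\qquad k=b\omega .
\]
Note that $\omega$ exceeds every fixed power of $\log\log n$, while $\omega=(\log n)^{o(1)}$. We also put
\[
\rho=10^{-4},\qquad r=\lceil\rho\log n\rceil,\qquad d=\rho/2,\qquad m=\frac{n\log^{[3]}n}{d\log n}.
\]
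A \emph{round} consists of a move of Breaker followed by a move of Maker. We use only that Breaker claims \emph{at most} $b$ edges per round. This covers all smaller biases and both orders of play.

\begin{defn}
For $\vec K_n$, each vertex $x$ has two \emph{nodes} $x^+$ and $x^-$, and the arc $xy$ is regarded as an edge joining $x^+$ to $y^-$. The nodes form two \emph{classes}, according to sign. For $K_n$, the nodes are the vertices and they form one class. In both cases, a node $u$ is joined to $n-1$ of the $n$ nodes of one class, called the class \emph{opposite} $u$. A set $W\subseteq V$ \emph{spans} an edge if both its ends are nodes of vertices in $W$.
\end{defn}

\begin{defn}
Let $d_M(x)$ and $d_B(x)$ be the current numbers of Maker's and Breaker's edges at a node $x$. The node is \emph{active} if $d_M(x)<K$, and \emph{finished} otherwise. Its \emph{danger} is
\[
D(x)=\begin{cases}d_B(x)-4b\,d_M(x)&\text{if $x$ is active,}\\ -4bK&\text{if $x$ is finished.}\end{cases}
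\]
For a set $J$ of nodes, $D(J)=\sum_{x\in J}D(x)$.
\end{defn}

Active nodes have larger danger than finished ones. An edge of Maker at an active node lowers its danger by at least $4b$. A move of Breaker raises the total danger by at most $2b$.

\subsection{Strategy $\SERVE$}

\begin{framed}
\noindent\textbf{Phase 1.} While there is an active node, let $u$ be a node of maximum danger after Breaker's move.
\begin{itemize}
\item If $D(u)\le k/4$, the round is \emph{regular}. Take the $k$ most dangerous nodes of the class opposite $u$, breaking ties arbitrarily. Claim a uniformly random free edge from $u$ to one of them.
\item If $D(u)>k/4$, the round is \emph{urgent}. If fewer than $b$ edges at $u$ are free, resign. Otherwise claim one of them uniformly at random.
\end{itemize}
\textbf{Phase 2.} For each node $x$ in turn, claim a uniformly random free edge at $x$ in each of $K$ successive rounds. If fewer than $n/2$ edges at $x$ are free at one of these moves, put $x$ in a set $Z$ and pass to the next node instead.

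\medskip\noindent
\textbf{Phase 3} (for $\vec K_n$ only). For each node $x$ in turn, make $r$ \emph{trials}. In a trial, pick a uniformly random edge at $x$ among those not picked in earlier trials for $x$. The trial is \emph{successful} if Breaker does not own this edge. If the edge is free, claim it. Otherwise go straight to the next trial.
\end{framed}

\begin{rem}\label{options}
In a regular round $d_B(u)+d_M(u)\le k/4+4bK+K\le k/3$, so Maker chooses among at least $k/2$ edges. Hence she chooses among at least $b$ edges in every round of Phase 1 in which she does not resign.
\end{rem}

\begin{rem}\label{length}
Phases 1 and 2 each last at most $2Kn$ rounds, so at most $5Knb$ edges are claimed during them. A node of $Z$ has more than $n/2-1$ claimed edges, and therefore $|Z|\le21Kb$. Phase 3 lasts at most $2rn$ rounds. At its end, Breaker owns at most $(2\rho+o(1))n^2$ arcs.
\end{rem}

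\section{Structural results}

The lemmas of this section apply to the moves made before any resignation. We use the following standard bound. Suppose that each of at most $M$ successive experiments succeeds with probability at most $q$, conditionally on the past. Then
\begin{equation}\label{tail}
\Pr(\text{at least $s$ successes})\le(eMq/s)^s .
\end{equation}

\begin{lem}\label{urgent}
There are at most $b/\log n$ urgent rounds.
\end{lem}

\begin{proof}
Give each active node the weight $e^{D(x)/4b}$, and let $\Phi$ be the total weight. Initially $\Phi\le2n$. In a given round, let $w$ be the weight of $u$ after Breaker's move. This is the largest weight at that moment. If Breaker has just raised $D(x)$ by $a$, then the weight of $x$ has grown by at most $wa/4b$. So his move raised $\Phi$ by at most $w/2$. Maker's move lowers $\Phi$ by at least $(1-1/e)w$. The net decrease is at least $w/8$. In an urgent round $w\ge e^{\omega/16}$, so there are at most $16ne^{-\omega/16}\le b/\log n$ such rounds.
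\end{proof}

\begin{lem}\label{sparse1}
W.h.p.\ every $W\subseteq V$ with $|W|\le b\sqrt\omega$ spans at most $K|W|/25$ of Maker's edges from Phase 1.
\end{lem}

\begin{proof}
Fix $W$ and let $w=|W|\ge1$. There are at most $2Kw$ rounds in which $u$ is a node of a vertex in $W$. By Remark \ref{options}, in such a round Maker's edge is spanned by $W$ with conditional probability at most $2w/b$, and at most $4w/k$ if the round is regular.

Suppose first that $w\le b/\log n$. By \eqref{tail}, the probability that some set of size $w$ fails is at most
\[
\Big[\frac{en}{w}\Big(\frac{100ew}{b}\Big)^{K/25}\Big]^w .
\]
Since $n/w\le2(b/w)^2$, the bracket tends to $0$ uniformly in $w$.

Now let $b/\log n<w\le b\sqrt\omega$. By Lemma \ref{urgent}, urgent rounds contribute at most $w\le Kw/50$ edges. The probability that regular rounds contribute at least $Kw/50$ edges to some set of size $w$ is at most
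\[
\Big[\frac{en}{w}\Big(\frac{400e}{\sqrt\omega}\Big)^{K/50}\Big]^w .
\]
Here $en/w\le\log^3n=e^{3\ell^2}$, so the bracket is at most $\exp(3\ell^2-10\ell(\ell/2-7))=o(1)$. Summing over $w$ completes the proof.
\end{proof}

\begin{lem}\label{sparse2}
W.h.p.\ every $W\subseteq V$ with $|W|\le n/100$ spans at most $K|W|/8$ of Maker's edges from Phase 2.
\end{lem}

\begin{proof}
Let $w=|W|$. At most $2Kw$ edges are chosen for nodes of vertices in $W$. Each is spanned by $W$ with conditional probability at most $2w/n$. By \eqref{tail}, the failure probability is at most
\[
\sum_{1\le w\le n/100}\Big[\frac{en}{w}\Big(\frac{32ew}{n}\Big)^{K/8}\Big]^w .
\]
With $y=32ew/n\le0.87$, the bracket equals $32e^2y^{K/8-1}$. This tends to $0$ uniformly, because $K\to\infty$.
\end{proof}

Let $R$ be the digraph formed by the arcs of the successful trials in Phase 3. Maker owns all of $R$. Let $BAD$ be the set of vertices with a node of Breaker degree at least $n/3$ at the end of Phase 3. By Remark \ref{length},
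\begin{equation}\label{bad}
|BAD|\le(12\rho+o(1))n\le n/800 .
\end{equation}

\begin{lem}\label{random}
W.h.p.\ the following hold, both for $R$ and for the digraph obtained by reversing its arcs.
\begin{enumerate}[(i)]
\item Every out-degree is at most $5\log n$.
\item Let $(g,t)$ be either of the pairs
\[
\Big(10,\ \frac d2\cdot\frac{\log^{[2]}n}{\log^{[4]}n}\Big),\qquad
\Big((\log n)^{1/3},\ \frac d2(\log n)^{2/3}\Big).
\]
For all $A,B\subseteq V$ with $1\le|A|\le3m$ and $|B|\le g|A|$, there are fewer than $t|A|$ arcs from $A$ to $B$.
\item For all $A\subseteq V\setminus BAD$ with $|A|\ge m/2$ and all $T\subseteq V$, there are at least $(|T|/n-0.34)\,r|A|$ arcs from $A$ to $T$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to treat $R$. Let $R^*\supseteq R$ consist of all the arcs picked in trials. Whatever Breaker does, the nodes pick independent uniform $r$-sets of edges. So any $s$ given arcs all lie in $R^*$ with probability at most $p^s$, where $p=2r/(n-1)$.

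(i) Some vertex has out-degree at least $5\log n$ in $R^*$ with probability at most $n\big(enp/(5\log n)\big)^{5\log n}=o(1)$.

(ii) We may assume that $|B|=\lfloor ga\rfloor$, where $a=|A|$. The failure probability is at most
\[
\sum_{1\le a\le3m}\Big[\Big(\frac{en}{a}\Big)^{g+1}\Big(\frac{egap}{t}\Big)^{t}\Big]^a .
\]
As $t>g+1$, the bracket increases with $a$. At $a=3m$ we have $en/a\le\log n$ and $ap=O(\log^{[3]}n)$. For the first pair, the logarithm of the bracket is therefore at most $11\log^{[2]}n-(1-o(1))\,t\log^{[3]}n$. For the second, it is at most $(g+1)\log^{[2]}n-\frac14t\log^{[2]}n$. Both expressions tend to $-\infty$.

(iii) Fix any $A,T\subseteq V$ with $|A|\ge m/2$. Call a trial for $x^+$, where $x\in A$, \emph{good} if it is successful and its arc ends in $T$, or if $d_B(x^+)\ge n/3$ when it is made. Given the past, each of these $r|A|$ trials is good with probability at least $|T|/n-1/3-o(1)$. By Azuma's inequality, fewer than $(|T|/n-0.34)r|A|$ of them are good with probability $e^{-\Omega(r|A|)}$. Since $rm/n\to\infty$, this survives a union bound over the at most $4^n$ pairs $(A,T)$. If $A$ avoids $BAD$, then the good trials give distinct arcs of $R$ from $A$ to $T$.
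\end{proof}

\section{Minimum degree $K$}

\begin{thm}\label{mindeg}
Maker never resigns. Hence at the end of Phase 1 she has at least $K$ edges at every node.
\end{thm}

This holds for every outcome of her random choices. It will follow from Lemmas \ref{large} and \ref{small}, which bound the average danger of large and of small sets of nodes. Both lemmas are proved by induction on the number of completed rounds of Phase 1, for all sets at once. They hold at the start, when every danger is $0$. Put
\[
k_1=b\omega^2,\qquad k_2=b\omega^3,\qquad \theta=b\log(n/k_1)+4b .
\]

\begin{lem}\label{large}
At the end of every round of Phase 1, every set $J$ of $k_2$ nodes has $D(J)/k_2\le\theta+2b$.
\end{lem}

\begin{proof}
Let $\nu$ be the number of urgent rounds so far, and put
\[
a(j)=\sum_{i=j}^n\Big(\frac bi+\frac{2k^2}{i^2}\Big).
\]
We first show that every set $J$ of $j\ge k_1$ nodes \emph{from a single class} satisfies
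\begin{equation}\label{inv}
D(J)\le j\,a(j)+2b\nu .
\end{equation}

An urgent round preserves \eqref{inv}, since it raises $D(J)$ by at most $2b$. Consider a regular round. Let $U$ be the set of ends of Maker's edge in the class of $J$, and let $q=|U|$. Thus $q=1$ for $\vec K_n$ and $q=2$ for $K_n$. In both cases, Breaker's move raises the total danger of this class by at most $qb$.

We measure dangers between the two moves of the round, and let $\mu=D(J)/j$. Maker's move can only lower this average. Every danger lies in $[-4bK,k/4]$, an interval of length less than $k$. For $x\in U$, fewer than $k$ nodes of the class are more dangerous than $x$. Hence
\begin{equation}\label{avg}
\mu\le D(x)+k^2/j\qquad\text{for every }x\in U .
\end{equation}
There are three cases.

\smallskip\noindent
\emph{Case 1: some $x\in U$ is already finished.} Then \eqref{avg} gives $\mu\le-4bK+b<0$, and \eqref{inv} holds.

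\smallskip\noindent
\emph{Case 2: the nodes of $U$ are active and $U$ meets $J$.} Then the round changes $D(J)$ by at most $2b-4b<0$.

\smallskip\noindent
\emph{Case 3: $U$ is disjoint from $J$.} By \eqref{avg} and the induction hypothesis for $J\cup U$,
\[
(j+q)\mu-qk^2/j\le D(J\cup U)\le(j+q)\,a(j+q)+2b\nu+qb .
\]
Therefore
\[
\mu\le a(j+q)+\frac{qb}{j+q}+\frac{qk^2}{j(j+q)}+\frac{2b\nu}{j+q}\le a(j)+\frac{2b\nu}{j}.
\]
This proves \eqref{inv}.

\smallskip
We have $a(k_1)\le b\log(n/k_1)+3b$, and $2b\nu/k_1\le b$ by Lemma \ref{urgent}. So in each class the $k_1$ most dangerous nodes have average danger at most $\theta$. In particular, every other node of the class has danger at most $\theta$. No danger is below $-4bK$, so the sum of $\max\{D(x)-\theta,0\}$ over a class is at most $k_1(\theta+4bK)\le k_1k$. There are at most two classes. Thus any $k_2$ nodes have average danger at most $\theta+2k_1k/k_2=\theta+2b$.
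\end{proof}

The next lemma is the argument of Gebauer and Szab\'o \cite{GS}, written as an invariant and started from the bound of Lemma \ref{large}.

\begin{lem}\label{small}
At the end of every round of Phase 1, every active node has danger at most $b(\log n+4\log\omega+7)$.
\end{lem}

\begin{proof}
Let $J$ be a set of $j$ nodes that are active at the end of the round. We claim first that
\begin{equation}\label{mid}
\frac{D(J)}{j}\le a_1(j):=\theta+2b+\sum_{i=j+1}^{k_2}\frac{2b}{i}\qquad\text{if }b\le j\le k_2 .
\end{equation}
For $j=k_2$ this is Lemma \ref{large}. Let $j<k_2$. If $u\in J$, then the round has lowered $D(J)$. Otherwise, since $u$ has maximum danger between the two moves, at that moment
\[
\frac{D(J)}{j}\le\frac{D(J\cup\{u\})}{j+1}\le a_1(j+1)+\frac{2b}{j+1}=a_1(j).
\]
This proves \eqref{mid}.

For smaller sets we count each of Breaker's edges only once. Let $c(J)$ be $D(J)$ minus the number of Breaker's edges with both ends in $J$. A move of Breaker raises $c(J)$ by at most $b$. We claim that
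\begin{equation}\label{low}
\frac{c(J)}{j}\le a_2(j):=a_1(b)+\sum_{i=j+1}^{b}\Big(\frac bi+1\Big)\qquad\text{if }1\le j\le b .
\end{equation}
For $j=b$ this follows from \eqref{mid}. Let $j<b$. If $u\in J$, then the round has lowered $c(J)$. Otherwise, between the two moves we have $D(u)\ge D(J)/j\ge c(J)/j$, and at most $j$ edges join $u$ to $J$. Hence
\[
\frac{j+1}{j}\,c(J)-j\le c(J\cup\{u\})\le(j+1)\,a_2(j+1)+b ,
\]
which gives \eqref{low}. Finally, taking $j=1$ bounds the danger of an active node by
\[
a_2(1)\le\theta+2b+2b\log(k_2/b)+b\log b+b=b(\log n+4\log\omega+7).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mindeg}]
Consider Maker's move in a round of Phase 1. By Lemma \ref{small}, and allowing for Breaker's latest move,
\[
d_B(u)\le b(\log n+4\log\omega+7)+b+4b(K-1)\le b(\log n+2010\ell).
\]
Since $n\ge b(\log n+2100\ell)$, at least $90\ell b-K-1\ge b$ edges at $u$ are free.
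\end{proof}

\section{Finding a Hamilton cycle -- Overview}

From now on we assume that the conclusions of Lemmas \ref{sparse1}, \ref{sparse2} and \ref{random} hold. We show that Maker then owns a Hamilton cycle at the end of Phase 3.

The digraph $R$ need not be Hamiltonian, because Breaker can take every free arc at a vertex before its trials begin. We use the arcs of Phases 1 and 2 to thread such vertices onto paths. Contracting the paths can leave further vertices with too few arcs of $R$, so we hide these as well, until no more appear. The result is a digraph $D^*$, to which we apply the following theorem. Here $N^+(A)$ and $N^-(A)$ denote the sets of out-neighbors and in-neighbors of $A$ that lie outside $A$.

\begin{thm}[Montgomery {\cite[Section 2]{M}}]\label{mont}
For every $\varepsilon>0$ there is $N_0$ such that the following holds for all $d\ge10^{-5}$ and $N\ge N_0$. Put $m_N=N\log^{[3]}N/(d\log N)$. A digraph on $N$ vertices is Hamiltonian if both it and its reverse satisfy the following conditions.
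\begin{enumerate}[{\rm(A1)}]
\item Every out-degree lies between $d\log N$ and $10^6d\log N$.
\item If $A,B$ are disjoint, $|A|\le2m_N$, and every vertex of $A$ has at least $d\log^{[2]}N/\log^{[4]}N$ out-neighbors in $B$, then $|B|\ge10|A|$.
\item If $A,B$ are disjoint, $|A|\le2m_N$, and every vertex of $A$ has at least $d(\log N)^{2/3}$ out-neighbors in $B$, then $|B|\ge(\log N)^{1/3}|A|$.
\item Every set $A$ of $m_N$ vertices has $|N^+(A)|\ge(1/2+\varepsilon)N$.
\end{enumerate}
\end{thm}

The rounding of $m_N$ makes no difference below. Montgomery proved this theorem in order to study the resilience of the random digraph process, and he too removes exceptional vertices by contraction.

\section{Construction of $D^*$}

Let $G$ consist of Maker's edges from Phase 2, together with $K$ of her Phase 1 edges at each node of $Z$. These exist by Theorem \ref{mindeg}. Every node has degree at least $K$ in $G$. The next lemma holds on both boards.

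\begin{lem}\label{expand}
Let $S$ be a set of at most $n/300$ nodes. Then at least $2|S|$ vertices have no node in $S$ but have a node adjacent to $S$ in $G$.
\end{lem}

\begin{proof}
We first check that every non-empty $W\subseteq V$ with $|W|\le n/100$ spans fewer than $K|W|/6$ edges of $G$. If $|W|\le b\sqrt\omega$, then Phase 1 contributes at most $K|W|/25$ edges by Lemma \ref{sparse1}. Otherwise it contributes at most $K|Z|\le21K^2b\le K|W|/25$ edges, by Remark \ref{length}. Phase 2 contributes at most $K|W|/8$ edges by Lemma \ref{sparse2}, and $1/25+1/8<1/6$.

Now let $W$ be the set of vertices with a node in $S$ or adjacent to $S$. If the lemma fails, then $|W|<3|S|\le n/100$. But $W$ spans at least $K|S|/2>K|W|/6$ edges of $G$, a contradiction.
\end{proof}

We now regard $G$ as a digraph on $V$. An \emph{assignment} for $X\subseteq V$ is a choice of neighbors in $G$ as in Lemma \ref{hide}, and its \emph{range} is the set $Y$ of assigned vertices.

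\begin{lem}\label{assign}
Every $X\subseteq V$ with $|X|\le n/600$ has an assignment. Moreover, given an assignment for a subset of $X$ with range $Y'$, there is an assignment for $X$ whose range contains $Y'$.
\end{lem}

\begin{proof}
Form a bipartite graph with $V$ on one side and two copies of each node of each vertex in $X$ on the other. Join the copies of $x^+$ to the out-neighbors of $x$ in $G$, and the copies of $x^-$ to its in-neighbors. An assignment for $X$ is a matching that covers all the copies. Lemma \ref{expand} gives Hall's condition, so such a matching exists. It can be obtained from any smaller matching by augmenting paths, and an augmentation never uncovers a vertex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hide}]
Call $x$ the \emph{parent} of the four vertices assigned to it, and call these its \emph{children}. Each vertex has at most one parent. So the cycles of the parent--child relation are vertex-disjoint, and each $x\in X$ has at most one child that follows it on such a cycle. Keep one out-child and one in-child of each $x$, avoiding that child, and forget the other two. The relation is now acyclic, so we may order $X$ with parents before children.

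Go through $X$ in this order. When we reach a vertex $x$ that is not yet covered, we start a new path at $x$. We extend it forwards through successive out-children, and backwards through successive in-children, in each direction until it leaves $X$. Acyclicity and the uniqueness of parents show that this gives a directed path. It lies in $X\cup Y$ and has both ends outside $X$.

Suppose that one of the two extensions meets an earlier path, and let $y$ be the first vertex at which it does so. The earlier path was not started at $y$, since $y$ either comes after $x$ or lies outside $X$. So that path reached $y$ from its parent. But the parent of $y$ precedes $y$ on our extension and was not covered. This contradiction shows that the paths are disjoint.
\end{proof}

The set of vertices to be hidden is chosen by the following algorithm.

\begin{framed}
\noindent\textbf{Algorithm $\mathit{HIDE}$.} Start with $X=BAD$ and with the range $Y$ of an assignment for $X$. While some $v\notin X$ has, in $R$, fewer than $d\log n$ out-neighbors outside $X\cup Y$ or fewer than $d\log n$ in-neighbors outside $X\cup Y$:
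\begin{itemize}
\item add $v$ to $X$;
\item use Lemma \ref{assign} to replace $Y$ by a superset that is the range of an assignment for the new $X$.
\end{itemize}
\end{framed}

\begin{lem}\label{stops}
$\mathit{HIDE}$ stops with $|X|\le n/600$ and $|X\cup Y|\le n/100$.
\end{lem}

\begin{proof}
By \eqref{bad}, throughout the first $2\lceil m\rceil=o(n)$ iterations we have $|X|\le n/600$. So Lemma \ref{assign} applies, and $|X\cup Y|\le5|X|\le n/100$. Suppose that all these iterations take place, and let $T=V\setminus(X\cup Y)$ at their end. By symmetry, we may assume that a set $A$ of at least $m$ vertices was added for lack of out-neighbors. The set $X\cup Y$ only grows, so $R$ has fewer than $|A|\,d\log n\le r|A|/2$ arcs from $A$ to $T$. But $A$ avoids $BAD$ and $|T|\ge0.99n$, so Lemma \ref{random}(iii) gives at least $0.65\,r|A|$ such arcs. Hence the algorithm stops earlier.
\end{proof}

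Fix the final sets $X$ and $Y$, and take the paths in $G$ given by Lemma \ref{hide}. Regard each vertex that they do not cover as a path of length $0$. This partitions $V$ into directed paths owned by Maker, none of which has an end in $X$.

\begin{defn}
The vertices of $D^*$ are the paths of this partition. For distinct paths $P$ and $Q$, there is an arc from $P$ to $Q$ if $R$ contains the arc from the last vertex of $P$ to the first vertex of $Q$.
\end{defn}

Expanding the paths turns a Hamilton cycle of $D^*$ into a Hamilton cycle of $\vec K_n$ owned by Maker.

\section{Structure of $D^*$}

Let $N$ be the number of vertices of $D^*$, and let $V_0=V\setminus(X\cup Y)$. Each vertex of $V_0$ is a path of length $0$, so we regard $V_0$ as a set of vertices of $D^*$. By Lemma \ref{stops}, we have $0.99n\le|V_0|\le N\le n$. In particular, $0.9m\le m_N\le1.1m$.

\begin{lem}\label{pseudo}
Both $D^*$ and its reverse satisfy {\rm(A1)--(A4)}, with $d=5\cdot10^{-5}$ and $\varepsilon=1/10$.
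\end{lem}

\begin{proof}
The two cases are symmetric, so we treat $D^*$. For a set $A$ of paths, let $\mathrm{first}(A)$ and $\mathrm{last}(A)$ be the sets of their first and last vertices. Both sets have size $|A|$ and avoid $X\supseteq BAD$.

(A1) Since $\mathit{HIDE}$ has stopped, the last vertex of each path has at least $d\log n$ out-neighbors in $V_0$ in the digraph $R$. These give distinct out-neighbors in $D^*$. By Lemma \ref{random}(i), every out-degree is at most $5\log n\le10^6d\log N$.

(A2), (A3) If $A$ and $B$ violate one of these conditions, then $\mathrm{last}(A)$ and $\mathrm{first}(B)$ violate Lemma \ref{random}(ii) for the corresponding pair $(g,t)$.

(A4) Suppose that $|A|=m_N$ and $|N^+(A)|<0.6N$. Put $T=V_0\setminus(A\cup N^+(A))$. Then $|T|\ge0.99n-0.6n-o(n)\ge0.38n$. By Lemma \ref{random}(iii), $R$ has an arc from $\mathrm{last}(A)$ to $T$. Its head belongs to $N^+(A)$, a contradiction.
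\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Maker's side]
By Theorem \ref{mindeg}, Maker can carry out $\SERVE$. W.h.p.\ the conclusions of Lemmas \ref{sparse1}, \ref{sparse2} and \ref{random} hold. In that case $D^*$ is Hamiltonian by Lemma \ref{pseudo} and Theorem \ref{mont}, so Maker owns a Hamilton cycle. She therefore beats every fixed strategy of Breaker with positive probability, and we may take $C=2100$.
\end{proof}

\section{Breaker's strategy}\label{breaker}

Here $b$ denotes the actual bias. We allow Breaker to claim fewer than $b$ edges in a move, which cannot help him. The following is the box game of Chv\'atal and Erd\H{o}s \cite{CE}, and we include the short proof.

\begin{lem}\label{box}
Suppose that there are $h\ge2$ disjoint sets of free edges, each of size at most $(b-1)\log h$. Then Breaker can claim one of the sets entirely, even if Maker moves first.
\end{lem}

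\begin{proof}
Pad the sets with imaginary elements, so that they all have the same size. After each move of Maker, Breaker discards one set, namely the set she played in if it has not yet been discarded. He then claims $b$ elements one by one, each from a remaining set in which he owns fewest. The numbers he owns in the remaining sets thus differ by at most $1$.

When a discard leaves $j$ sets, it lowers the average of these numbers by at most $1/j$. His next move raises the average by $b/j$, unless he completes a set. If he never completed one, he would finally own at least $(b-1)\sum_{j=1}^{h-1}1/j\ge(b-1)\log h$ elements of the last set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Breaker's side]
The sets of arcs leaving the $n$ vertices are disjoint and have size $n-1\le(b-1)\log n$. By Lemma \ref{box}, Breaker can claim every arc leaving some vertex.
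\end{proof}

\appendix
\section{Proof of Theorem \ref{second}}

\subsection{Maker's side}

A Hamiltonian graph is connected, and has a perfect matching if $n$ is even. So it suffices to build a Hamilton cycle. Maker plays Phases 1 and 2 of $\SERVE$ on $K_n$, and then finishes as in \cite{K}. By Lemma \ref{expand}, w.h.p.\ every set $S$ of at most $n/300$ vertices has at least $2|S|$ neighbors outside $S$ in her graph. This remains true as she adds edges. She will need at most $n+300$ further moves, so Breaker owns $O(Knb)=o(n^2)$ edges throughout.

Each component of her graph has more than $n/300$ vertices. There is therefore a free edge between any two components, and she makes her graph connected in at most $300$ moves.

A \emph{booster} is a non-edge whose addition makes a graph Hamiltonian or lengthens its longest path. We use the following standard consequence of P\'osa's lemma \cite{P}, which is stated in \cite{K}. Suppose that a graph is connected and not Hamiltonian, and that every set $S$ of at most $s$ vertices has at least $2|S|$ neighbors outside $S$. Then the graph has at least $s^2/2$ boosters. With $s=\lfloor n/300\rfloor$, this shows that some booster is free as long as Maker's graph is not Hamiltonian. She wins after claiming at most $n$ boosters.

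\subsection{Breaker's side}

We may assume that $b=\lceil n/(\log n-\log^{[3]}n-5)\rceil$. Breaker will claim all the edges at some vertex, which wins all three games. Let $A$ denote the current set of vertices not touched by Maker's edges, and put
\[
a_0=4b\log\log n,\qquad I=\Big\lfloor\frac b2\log\frac{n}{2a_0}\Big\rfloor .
\]
Note that $2I\le b\log\log n$.

\medskip\noindent
\emph{Step 1: raising the degrees in $A$.} Breaker repeats the following $I$ times. He chooses a cycle of free edges through all the vertices of the current set $A$. He then claims its edges in $\lceil|A|/b\rceil$ moves, skipping any that Maker takes in the meantime.

His degrees never exceed $2I$ in this step. So, by Dirac's theorem, the required cycle exists as long as $|A|\ge a_0$. One repetition removes at most $2(|A|/b+1)$ vertices from $A$, and hence multiplies $|A|+b$ by at least $1-2/b$. Initially $|A|+b\ge n$. Thus throughout the step
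\[
|A|\ge n(1-2/b)^I-b\ge(2-o(1))a_0-b\ge a_0 .
\]
If Maker takes an edge of one of the cycles, then both its ends leave $A$. So at the end, every vertex of $A$ has Breaker degree $2I$.

\medskip\noindent
\emph{Step 2: building a clique.} This step follows \cite{CE}. Let $h=\lfloor b/10\rfloor$. Breaker maintains a set $Q\subseteq A$, initially empty, inside which he owns every edge. While $|Q|<h$, he adds two vertices of $A$ to $Q$ and claims the at most $2h$ edges needed to keep this property. Maker's reply touches at most one vertex of $Q$, which is then removed. After at most $h$ moves he has $|Q|\ge h$. The step adds to $Q$ or removes from $A$ at most $4h<a_0$ vertices in total, so it can be completed.

\medskip\noindent
\emph{Step 3: the box game.} The sets of free edges at the vertices of $Q$ are disjoint, and each has size at most $n-2I$. Moreover,
\begin{align*}
2I+(b-1)\log h&\ge b\log\frac{n}{8b\log\log n}+b\log\frac b{11}-O(\log n)\\
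&\ge b\big(\log n-\log^{[3]}n-5\big)\ge n .
\end{align*}
By Lemma \ref{box}, Breaker can claim all the free edges at some vertex of $Q$. Maker has no edge at this vertex, so it is isolated in her graph. \qed

\end{document}
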